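\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\val}{val}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}_{c,g}}
\newcommand{\cQ}{\mathcal{Q}_{c,p}}
\newcommand{\cM}{\mathcal{M}_{c,p,\lambda}}
\newcommand{\A}{\mathsf{A}}

\begin{document}

\title{Maximin Optimal Power Control for Energy Harvesting Communications Without Regularity or Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximin power control problem for a battery limited energy harvesting transmitter is solved for every concave reward function and for dependent energy arrivals. The known solution, due to Yang and Chen, requires a regular reward and i.i.d.\ arrivals. When the arrivals are driven by a hidden Markov chain, and only their mean and a bound on the maximal correlation of the chain are known, a two-state on-off chain is shown to be least favorable and an explicit policy is shown to be maximin optimal. The same chain remains least favorable under fading and lookahead. The underlying theorem applies to families that together contain every stationary ergodic arrival process of positive mean. Two limits of the theory are also established. A policy that looks only at the battery level suffices for independent arrivals, but can fail at every positive correlation. For an arbitrary continuous nondecreasing reward, on-off arrivals are least favorable up to a factor of two, and this factor is sharp.
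\end{abstract}

\section{Introduction}

A transmitter that runs on harvested energy must decide how much of its battery to spend before it knows what will arrive next. The best rule depends on the law of the arrival process, which is seldom available, and it has been found explicitly only in special cases \cite{SO16,ABU18,WZJC21}. This has motivated the search for policies that use few statistics and come with a worst-case guarantee. Shaviv and \"Ozg\"ur \cite{SO16} showed that, among i.i.d.\ arrivals of a given mean, Bernoulli arrivals are the worst for their fixed fraction policy, and they deduced that this policy is near optimal. Yang and Chen \cite{YC20} then found a policy with the best possible worst-case performance, provided that the concave reward function satisfies a further regularity condition. The i.i.d.\ theory is reviewed in \cite{YC25}. It now includes the best linear policies \cite{GDYC22} and the optimal lookahead policy for Bernoulli arrivals \cite{ZYC22}. Outside the i.i.d.\ model, approximately optimal policies are known for block i.i.d.\ arrivals \cite{SO17}, and Wu et al.\ \cite{Wu26} have designed policies for fading, lookahead, and Markov arrivals by approximating the relative value function. To our knowledge, no exact maximin solution was available for irregular rewards, for correlated arrivals, or in the presence of fading or lookahead.

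In this work we give such solutions. There are two difficulties. First, the worst-case analysis in \cite{YC20} relies on the concavity of the policy, and regularity is what secures this concavity. Second, a backward induction over time slots is no longer available for dependent arrivals: a bound on correlation places no useful restriction on the conditional law of the next arrival after a given history. In fact, we will see that a maximin optimal policy cannot in general be a function of the battery level. We overcome both difficulties with a policy that earmarks the stored energy for future slots and tops up each earmark when energy arrives. Along every sample path, its reward is at least the average reward that it would earn if each arrival were randomly rounded to zero or to a full charge. The law of the process then enters only through the probabilities that the rounded process has droughts of given lengths.

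Some ingredients have earlier sources. Comparing an i.i.d.\ process with a Bernoulli process through a chord inequality is the idea of \cite{SO16}, and comparisons of this type are classical for Markov decision processes with concave value functions \cite{Mul97}. Without its saturation, our policy would be a linear filter of past arrivals, like the disturbance-action policies of \cite{AN26}. The bound on droughts of a Markov chain is the hitting estimate for expander walks \cite{AFWZ95}, \cite[Lemma~3.3]{RR17}, and the two-state chain is known to be extremal in related concentration inequalities \cite{LP04}. All the facts that we use from these works are proved below.

The paper proceeds as follows. Sec.~\ref{sec:main} sets up the problem and states the results. Sec.~\ref{sec:theory} develops the maximin theory, examines its limits, and extends it to fading and lookahead. Sec.~\ref{sec:conclusion} concludes. The longer proofs and three lemmas are collected in the appendices.

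Logarithms are natural. We write $a\wedge b=\min\{a,b\}$, $(a)_+=\max\{a,0\}$, and $x^t=(x_1,\dots,x_t)$. For $p\in(0,1)$ we put $q=1-p$. Empty sums equal $0$ and empty products equal $1$.

\section{Problem Formulation and Main Results}\label{sec:main}

We use the model of \cite{SO16,YC20}. A battery of capacity $c>0$ receives energy $x_t$ in slot $t\ge1$. Anything above $c$ is lost, so we take $x_t\in[0,c]$. The battery levels before and after the arrival obey
\[
b_{1^-}=0,\qquad b_t=(b_{t^-}+x_t)\wedge c,\qquad b_{(t+1)^-}=b_t-u_t,
\]
where $u_t$ is the energy consumed. A policy $\pi$ is a sequence of Borel maps $u_t=\pi_t(x^t)$ that is admissible, meaning that $0\le u_t\le b_t$ for every arrival sequence. It is \emph{stationary} if $u_t=\sigma(b_t)$ for a fixed map $\sigma$. Capital letters denote the corresponding random variables.

\begin{definition}
A \emph{reward function} is a continuous nondecreasing function $r:[0,\infty)\to[0,\infty)$ with $r(0)=0$. It satisfies the \emph{top-up condition} if
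\begin{equation}\label{eq:TU}
r(y+\theta a)\ge(1-\theta)r(y)+\theta r(a)\qquad\text{for all }y,a\ge0,\ \theta\in[0,1].
\end{equation}
\end{definition}

When $y\le a$, the right side of \eqref{eq:TU} is at most $r(a)$, and so
\begin{equation}\label{eq:TUcap}
r\bigl((y+\theta a)\wedge a\bigr)\ge(1-\theta)r(y)+\theta r(a).
\end{equation}
Every concave reward satisfies \eqref{eq:TU}, because $y+\theta a\ge(1-\theta)y+\theta a$. Some nonconcave rewards do as well.\footnote{Let $r$ have slopes $2,1,5/4,0$ on $[0,1],[1,2],[2,3],[3,\infty)$. By monotonicity, only the case $y<y+\theta a<a\wedge3$ needs checking. If $y\le2/3$, the slope of a chord starting at $y$ is nonincreasing in its right endpoint, which gives \eqref{eq:TU}. If $y>2/3$, then $r(a)-r(y)\le a$ while $r(y+\theta a)-r(y)\ge\theta a$.} The main example is the rate of an additive white Gaussian noise (AWGN) channel,
\begin{equation}\label{eq:awgn}
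r(u)=\tfrac12\ln(1+\gamma u),\qquad\gamma>0.
\end{equation}

In \cite{YC20}, the reward must be \emph{regular}: Lipschitz, strictly concave, differentiable, and such that $\kappa_s(x)=r'^{-1}(sr'(x))$ is convex for all $s>1$. This excludes piecewise linear rewards and rewards with a maximum rate. It also excludes the capacity of two parallel Gaussian channels with unequal gains. For that reward and $s$ close to $1$, the slope of $\kappa_s$ drops from $1/s$ to $1/(2s)$ when the second channel becomes active.

\begin{definition}
For an arrival process $X=(X_t)_{t\ge1}$ and a family $\cC$ of such processes, let
\[
\cT(\pi,X):=\liminf_{n\to\infty}\frac1n\sum_{t=1}^n\E r(U_t),\qquad
\val(\cC):=\sup_\pi\inf_{X\in\cC}\cT(\pi,X).
\]
A policy attaining the supremum is \emph{maximin optimal} for $\cC$. A process $\hat X\in\cC$ is \emph{least favorable} if $\sup_\pi\cT(\pi,\hat X)=\val(\cC)$.
\end{definition}

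The family studied in \cite{YC20} is the set $\cQ$ of i.i.d.\ processes with mean $pc$. We consider two larger kinds of families.

\begin{definition}
For $p\in(0,1)$ and $\lambda\in[0,1)$, the family $\cM$ consists of the processes $X_t=\phi_t(S_t)$ with $\E X_t=pc$ for all $t$, where $(S_t)$ is a Markov chain whose maximal correlation is at most $\lambda$. That is,
\begin{equation}\label{eq:maxcorr}
\Cov\bigl(f(S_t),h(S_{t+1})\bigr)\le\lambda\sqrt{\Var f(S_t)\,\Var h(S_{t+1})}
\end{equation}
for all $t$ and all bounded measurable $f,h$.
\end{definition}

The chain is hidden from the transmitter. Its state space is arbitrary, and it need not be homogeneous or reversible. For a stationary reversible chain, \eqref{eq:maxcorr} says that the absolute spectral gap is at least $1-\lambda$. For $\lambda=0$ the arrivals are independent, and $\cQ\subseteq\cM$ for every $\lambda$.

\begin{definition}
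A \emph{drought profile} is a convex sequence $g=(g_k)_{k\ge0}$ that is nonincreasing with $g_0=1$ and $g_k\to0$. Its \emph{weights} $w_k:=g_{k-1}-g_k$, $k\ge1$, are nonincreasing and sum to $1$. The family $\cP$ consists of all arrival processes such that
\[
\E D_{t,k}\le g_k\quad\text{for }1\le k\le t,\qquad\text{where }D_{t,k}:=\prod_{i=0}^{k-1}\Bigl(1-\frac{X_{t-i}}c\Bigr).
\]
\end{definition}

For an \emph{on-off} process, that is, one with values in $\{0,c\}$, $\E D_{t,k}$ is the probability that nothing arrives in the $k$ slots ending at $t$. Every stationary ergodic process of positive mean has a profile of its own, $g_k=\E D_{k,k}$. Indeed, with $\xi_i=X_i/c$,
\[
g_{k-1}-2g_k+g_{k+1}=\E\Bigl[\xi_1\xi_{k+1}\prod_{i=2}^k(1-\xi_i)\Bigr]\ge0,\qquad g_k\le\E\mathrm{e}^{-\xi_1-\dots-\xi_k}\to0.
\]

Let $\cA_x$ be the set of nonnegative sequences $a=(a_k)_{k\ge1}$ with $\sum_ka_k\le x$, and put
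\begin{equation}\label{eq:T}
T(g):=\max_{a\in\cA_c}\sum_{k\ge1}w_kr(a_k).
\end{equation}
A nonincreasing maximizer $\alpha$ is called an \emph{optimal schedule}; one always exists (Proposition~\ref{prop:schedule}). The following theorem collects our results.

\begin{theorem}[Theorems~\ref{thm:general}, \ref{thm:markov}, \ref{thm:stationary}, \ref{thm:memory}, \ref{thm:half}, and \ref{thm:fading}]\label{thm:main}
Let $r$ be a concave reward function or, more generally, one satisfying \eqref{eq:TU}.
\begin{enumerate}
\item For every drought profile $g$ and optimal schedule $\alpha$, the policy
\begin{equation}\label{eq:policy}
u_t=\inf_{k\ge1}\Bigl\{\alpha_k+\frac1c\sum_{i=1}^{k-1}\alpha_ix_{t+1-i}\Bigr\}\qquad(x_s:=0\text{ for }s\le0)
\end{equation}
is maximin optimal for $\cP$. The value is $T(g)$, and an on-off renewal process is least favorable.

\item For the profile
\begin{equation}\label{eq:profile}
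g_k=q\beta^{k-1}\quad(k\ge1),\qquad\beta:=1-(1-\lambda)p,
\end{equation}
policy \eqref{eq:policy} is maximin optimal for $\cM$. The value is $T(g)$, and a two-state on-off Markov chain is least favorable. For reward \eqref{eq:awgn},
\begin{equation}\label{eq:awgnschedule}
\alpha_k=\frac1\gamma\left(\frac{(\gamma c+M)w_k}{1-q\beta^{M-1}}-1\right)_{\!+},
\end{equation}
where $w_1=p$, $w_k=(1-\lambda)pq\beta^{k-2}$ for $k\ge2$, and $M$ is the least positive integer with
\begin{equation}\label{eq:M}
[1+(1-\lambda)p(\gamma c+M)]\,q\beta^{M-1}\le1.
\end{equation}

\item For $\cQ$ and $\mathcal M_{c,p,0}$, a stationary policy is maximin optimal. For every $\lambda\in(0,1)$, there are $c$, $p$, and a concave reward for which no stationary policy is maximin optimal for $\cM$.
\end{enumerate}
For concave rewards, the two-state chain remains least favorable under i.i.d.\ fading and any finite lookahead. For an arbitrary reward function, the values in 1) and 2) lie between $T(g)/2$ and $T(g)$, and the constant $1/2$ is best possible.
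\end{theorem}

The main theorem of \cite{YC20} is the case of $\cQ$ with a regular reward (Remark~\ref{rem:regular}).

\section{A Maximin Theory for General Rewards and Dependent Arrivals}\label{sec:theory}

We obtain a saddle point in two steps:
\begin{enumerate}
\item Construct a process in $\cP$ on which no policy earns more than $T(g)$.
\item Construct a policy that earns at least $T(g)$ on every process in $\cP$.
\end{enumerate}
These steps solve the maximin problem for every subfamily of $\cP$ that contains the process of the first step.

\subsection{On-Off Renewal Arrivals}

We begin with two elementary facts about \eqref{eq:T}, proved in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:schedule}
Let $r$ be any reward function.
\begin{enumerate}
\item An optimal schedule exists.
\item Suppose that $\sum_ka_k=c$ and that, for some $\nu\ge0$, each $a_k$ is the unique maximizer of $w_kr(u)-\nu u$ over $u\ge0$. Then $a$ is the unique maximizer in \eqref{eq:T}.
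\end{enumerate}
\end{proposition}

\begin{definition}
Let $\hat X^g$ be the on-off process whose first arrival occurs in slot $k$ with probability $w_k$. The gaps between its successive arrivals are independent of this slot and of one another, and are distributed as a variable $L$ with $\Pr\{L\ge k\}=w_k/w_1$.
\end{definition}

\begin{proposition}\label{prop:upper}
We have $\hat X^g\in\cP$. For every reward function and every policy, $\cT(\pi,\hat X^g)\le T(g)$.
\end{proposition}

\begin{IEEEproof}
By induction on $t$,
\[
\Pr\{\hat X^g_t=c\}=w_t+\sum_{s=1}^{t-1}w_1\Pr\{L=t-s\}=w_1.
\]
Hence, for $k\le t$, the latest arrival up to slot $t$ occurs in slot $t-k+1$ with probability $w_1\Pr\{L\ge k\}=w_k$. It follows that $\E D_{t,k}=1-w_1-\dots-w_k=g_k$.

A \emph{cycle} consists of an arrival slot and the following slots before the next arrival. Condition on the history up to an arrival in slot $t$. Let $a_k$ be the amount that $\pi$ consumes in slot $t+k-1$ if nothing further has arrived. Admissibility gives $a\in\cA_c$. The expected reward of the cycle is therefore
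\[
\sum_k\Pr\{L\ge k\}r(a_k)\le T(g)/w_1.
\]
No reward is earned before the first arrival, and the expected number of cycles beginning in the first $n$ slots is $nw_1$. The expected reward in these slots is thus at most $nT(g)$.
\end{IEEEproof}

\subsection{Top-Up Policies and the Least Favorable Process}

\begin{definition}
For a nonincreasing $\alpha\in\cA_c$, the \emph{top-up policy} $\pi^\alpha$ is given by $v_{0,k}=0$ and
\begin{equation}\label{eq:register}
v_{t,k}=\Bigl(v_{t-1,k+1}+\frac{x_t}c\alpha_k\Bigr)\wedge\alpha_k\quad(k\ge1),\qquad u_t=v_{t,1}.
\end{equation}
\end{definition}

Here $v_{t,k}$ is the energy earmarked at time $t$ for slot $t+k-1$. Each arrival is shared among the earmarks in proportion to $\alpha$, and the $k$th earmark is capped at $\alpha_k$. Unrolling \eqref{eq:register} and using $\alpha_k\to0$ gives \eqref{eq:policy}. For $\alpha_k=cpq^{k-1}$ one finds $v_{t,k}=pq^{k-1}b_t$, so the fixed fraction policy of \cite{SO16} is a top-up policy.

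\begin{theorem}\label{thm:general}
Suppose that $r$ satisfies \eqref{eq:TU}. Every top-up policy is admissible, and for every $X\in\cP$ and every $t$,
\begin{equation}\label{eq:slot}
\E r(U_t)\ge\sum_{k=1}^tw_kr(\alpha_k).
\end{equation}
If $\alpha$ is an optimal schedule and $\hat X^g\in\cC\subseteq\cP$, then $\pi^\alpha$ is maximin optimal for $\cC$, $\val(\cC)=T(g)$, and $\hat X^g$ is least favorable.
\end{theorem}

\begin{IEEEproof}
Suppose that $\sum_{k\ge2}v_{t-1,k}\le b_{t^-}$, as is the case for $t=1$. Then
\[
\sum_{k\ge1}v_{t,k}\le\Bigl(\sum_{k\ge2}v_{t-1,k}+x_t\Bigr)\wedge c\le b_t.
\]
Hence $u_t\le b_t$ and $\sum_{k\ge2}v_{t,k}\le b_{(t+1)^-}$. Admissibility follows by induction.

Since $v_{t-1,k+1}\le\alpha_{k+1}\le\alpha_k$, inequality \eqref{eq:TUcap} gives
\[
r(v_{t,k})\ge\frac{x_t}c\,r(\alpha_k)+\Bigl(1-\frac{x_t}c\Bigr)r(v_{t-1,k+1}).
\]
Apply this successively to $v_{t,1},v_{t-1,2},\dots,v_{1,t}$. Along every sample path we obtain
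\[
r(U_t)\ge\sum_{k=1}^tD_{t,k-1}\frac{X_{t-k+1}}c\,r(\alpha_k)=\sum_{k=1}^t(D_{t,k-1}-D_{t,k})\,r(\alpha_k).
\]
The sequence $r(\alpha_k)$ is nonnegative and nonincreasing, so Lemma~\ref{lem:abel} yields \eqref{eq:slot}. For an optimal schedule, the right side of \eqref{eq:slot} tends to $T(g)$. Together with Proposition~\ref{prop:upper}, this gives
\[
T(g)\le\inf_{X\in\cC}\cT(\pi^\alpha,X)\le\val(\cC)\le\sup_\pi\cT(\pi,\hat X^g)\le T(g).
\]
\end{IEEEproof}

\subsection{Markov-Modulated Arrivals}

\begin{theorem}\label{thm:markov}
Let $g$ be the profile \eqref{eq:profile}. Then $\hat X^g$ is the stationary Markov chain on $\{0,c\}$ that moves from $0$ to $c$ with probability $(1-\lambda)p$ and from $c$ to $0$ with probability $(1-\lambda)q$. Moreover, $\hat X^g\in\cM\subseteq\cP$, so Theorem~\ref{thm:general} applies to $\cC=\cM$. For reward \eqref{eq:awgn}, the optimal schedule is \eqref{eq:awgnschedule}.
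\end{theorem}

\begin{IEEEproof}
The stated chain first visits $c$ in slot $1$ with probability $p=w_1$, and in slot $k\ge2$ with probability $q\beta^{k-2}(1-\beta)=w_k$. For $k\ge2$, its return time to $c$ is at least $k$ with probability $(1-\lambda)q\beta^{k-2}=w_k/w_1$. The chain is therefore $\hat X^g$. Its consecutive states have correlation $\lambda$, and every function of a binary variable is affine, so \eqref{eq:maxcorr} holds. The inclusion $\cM\subseteq\cP$ is Lemma~\ref{lem:markov}.

For reward \eqref{eq:awgn}, put $\zeta=(\gamma c+M)/(1-g_M)$. Condition \eqref{eq:M} holds for all large $M$ and is equivalent to $\zeta w_{M+1}\le1$. We also have $\zeta w_M>1$. For $M=1$ this reads $\gamma c+1>1$. For $M>1$, minimality gives $(\gamma c+M-1)w_M>1-g_{M-1}$, and we add $w_M$ to both sides. Thus $\alpha_k=(\zeta w_k-1)_+/\gamma$ is positive exactly for $k\le M$, and $\sum_k\alpha_k=c$. Now use Proposition~\ref{prop:schedule} with $\nu=\gamma/(2\zeta)$.
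\end{IEEEproof}

For the AWGN channel, the policy is thus a minimum of $M+1$ affine functions of the last $M$ arrivals. Correlation can change it considerably. If $\gamma c=10$, $p=0.1$, and $\lambda=0.9$, then $M=1$ and the maximin throughput is $0.05\ln11\approx0.12$ nats. The policy of \cite{YC20} for the same mean earns about $0.08$ nats on the two-state chain.

\begin{remark}
The same policy and value are obtained for the family defined by $\E X_t\ge pc$ and $\E[X_{t+1}\mid X^t]\ge(1-\lambda)pc$. This family contains $\hat X^g$, and successive conditioning shows that it lies in $\cP$. It includes the autoregressive processes of mean $pc$ with $\E[X_{t+1}\mid X^t]=\lambda X_t+(1-\lambda)pc$.
\end{remark}

For a concave reward, Jensen's inequality shows that no policy earns more than $r(pc)$ on a process of mean $pc$. The next result, proved in Appendix~\ref{app:proofs}, therefore shows that $\pi^\alpha$ is near optimal on every member of $\cM$. At $\lambda=0$, its constants are those obtained for reward \eqref{eq:awgn} in \cite{YC20} and \cite{SO16}, respectively.

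\begin{proposition}\label{prop:near}
For the profile \eqref{eq:profile} and any concave reward, $T(g)\ge(1-\mathrm{e}^{-(1-\lambda)})\,r(pc)$. For reward \eqref{eq:awgn}, we also have $T(g)\ge r(pc)-\frac12\bigl(1+\ln\frac1{1-\lambda}\bigr)$.
\end{proposition}

\subsection{Top-Up Policies versus Stationary Policies}

The policy of \cite{YC20} is stationary, whereas \eqref{eq:policy} has memory. We first show that memory can be dispensed with when $\lambda=0$. In this case $\hat X^g$ is the i.i.d.\ Bernoulli process on $\{0,c\}$. For $n\in\{0,1,\dots,\infty\}$, let
\[
V_n(x):=\max_{a\in\cA_x}\sum_{k=1}^nq^{k-1}r(a_k).
\]
These functions are nondecreasing. They are also continuous, because $\cA_x=x\cA_1$ and $r$ is uniformly continuous on bounded intervals. For $n\ge1$, with $\infty-1=\infty$,
\begin{equation}\label{eq:bellman}
V_n(x)=\max_{0\le u\le x}\{r(u)+qV_{n-1}(x-u)\}.
\end{equation}
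Let $\omega_n(x)$ be the largest maximizer. It is upper semicontinuous in $x$, and hence Borel. Write $V=V_\infty$ and $\omega=\omega_\infty$.

\begin{theorem}\label{thm:stationary}
If $r$ satisfies \eqref{eq:TU}, then $\cT(\omega,X)\ge pV(c)$ whenever $\E[X_{t+1}\mid X^t]\ge pc$ for all $t\ge0$. In particular, the stationary policy $\omega$ is maximin optimal for $\cQ$ and for $\mathcal M_{c,p,0}$, and Bernoulli arrivals are least favorable.
\end{theorem}

\begin{IEEEproof}
If $a\in\cA_y$ and $a'\in\cA_z$, then $a+\theta a'\in\cA_{y+\theta z}$. Applying \eqref{eq:TU} to each coordinate shows that $V_n$ satisfies \eqref{eq:TU}, and hence \eqref{eq:TUcap}. Take $a=c$ and $\theta=X_{t+1}/c$ in the latter. Under any policy,
\begin{equation}\label{eq:chord}
\E[V_n(B_{t+1})\mid X^t]\ge qV_n(B_{(t+1)^-})+pV_n(c).
\end{equation}
Under $\omega$, \eqref{eq:bellman} and \eqref{eq:chord} give
\[
\E r(U_t)+\E V(B_{t+1})\ge\E V(B_t)+pV(c).
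\]
Summing over $t$ yields $\sum_{t=1}^n\E r(U_t)\ge(np-1)V(c)$. Finally, $pV(c)=T(g)$ for $g_k=q^k$, so Proposition~\ref{prop:upper} supplies the matching upper bound.
\end{IEEEproof}

\begin{remark}\label{rem:regular}
Let $r$ be regular and $u>0$. Define $a_k$ by $q^{k-1}r'(a_k)=r'(u)$ when $q^{k-1}r'(0)>r'(u)$, and let $a_k=0$ otherwise. Then $a_1=u$, and $\sum_ka_k$ is the quantity $\eta(u)$ of \cite{YC20}. By Proposition~\ref{prop:schedule}, $a$ is the unique maximizer defining $V(\eta(u))$. Thus $\omega=\eta^{-1}$, which is the policy of \cite{YC20}.
\end{remark}

For correlated arrivals, memory is needed in general. The proof of the next theorem is in Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:memory}
For every $\lambda\in(0,1)$, there are $c>0$, $p\in(0,1)$, and a concave Lipschitz reward for which no stationary policy is maximin optimal for $\cM$.
\end{theorem}

\subsection{Arbitrary Reward Functions}

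We next ask whether \eqref{eq:TU} can also be removed. Over finite horizons, it is exactly the condition under which Bernoulli arrivals are the worst.

\begin{proposition}
A reward function satisfies \eqref{eq:TU} if and only if, for all $c$, $p$, $n$, and every initial level $b_{1^-}=y\in[0,c]$, the optimal expected reward in $n$ slots is minimized over $\cQ$ by Bernoulli arrivals.
\end{proposition}

\begin{IEEEproof}
Assume \eqref{eq:TU}, and use $\omega_m$ in the slot $t$ in which $m$ slots remain. By \eqref{eq:bellman} and \eqref{eq:chord},
\[
\E r(U_t)+\E V_{m-1}(B_{t+1})\ge\E V_m(B_t)+pV_{m-1}(c).
\]
Summing, and applying \eqref{eq:chord} to $B_1$, shows that the total is at least $qV_n(y)+p\sum_{m=1}^nV_m(c)$. For Bernoulli arrivals, \eqref{eq:chord} is an equality, so every policy satisfies the reverse inequalities.

Conversely, take $n=1$, $c=a$, and $p=\theta$, and compare the constant arrival $\theta a$ with Bernoulli arrivals. This gives \eqref{eq:TU} for $a>0$, $y\le a$, and $0<\theta<1$. The other cases follow from monotonicity.
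\end{IEEEproof}

For the long-term average, the conclusion can also fail without \eqref{eq:TU}. The largest possible loss is a factor of two.

\begin{theorem}\label{thm:half}
For every reward function and every family with $\hat X^g\in\cC\subseteq\cP$,
\[
\tfrac12T(g)\le\val(\cC)\le T(g).
\]
For each of the families $\cQ$ and $\cM$, with any fixed parameters, the infimum of $\val(\cC)/T(g)$ over rewards with $r(c)>0$ equals $1/2$.
\end{theorem}

\begin{IEEEproof}
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, fix an optimal schedule $\alpha$ and call $t$ a \emph{restart} if $b_t=c$. Consume nothing before the first restart, and consume $\alpha_k$ in slot $t$ if the latest restart was at $t-k+1$. This is admissible because $\alpha\in\cA_c$.

Consider a maximal run of slots in $\{1,\dots,n\}$ without a restart. Nothing overflows during the run, and the consumption is covered by the energy present before it. The level stays below $c$, so the arrivals in the run total less than $c$.

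Fix $k\le n$. Let $N_k$ count the slots $t\le n$ whose window $\{t-k+1,\dots,t\}$ contains a restart. These windows contribute at most $N_k$ to $\sum_{t=k}^n(1-D_{t,k})$. Every other window lies in a run of length at least $k$, and for it we use $1-D_{t,k}\le\sum_{i=0}^{k-1}X_{t-i}/c$. Each slot belongs to at most $k$ windows, so each such run contributes at most $k$. Except possibly for an initial run, each such run follows a restart $s$, and the slots $s,\dots,s+k-1$ are counted by $N_k$. These blocks are disjoint, so there are at most $N_k/k+1$ such runs. Therefore
\[
\sum_{t=k}^n(1-D_{t,k})\le2N_k+k,\qquad\text{and so}\qquad\liminf_{n\to\infty}\frac{\E N_k}n\ge\frac{1-g_k}2.
\]
The reward in the first $n$ slots is at least $\sum_{k\le n}(r(\alpha_k)-r(\alpha_{k+1}))N_k$. By Fatou's lemma, the policy earns at least
\[
\frac12\sum_{k\ge1}\bigl(r(\alpha_k)-r(\alpha_{k+1})\bigr)(1-g_k)=\frac12T(g).
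\]

For sharpness, let $0<\epsilon<q\wedge\frac12$ and $r(u)=(u-(1-\epsilon)c)_+/(\epsilon c)$. Then $T(g)\ge pr(c)=p$. Take i.i.d.\ arrivals equal to $(1-\epsilon)c$ with probability $p/(1-\epsilon)$ and to $0$ otherwise. On $[0,c]$, define
\[
h(b)=\frac12\Bigl(\frac b{\epsilon c}\wedge1\Bigr)+\frac12r(b)\in[0,1].
\]
An arrival raises $h$ by exactly $1/2$ if the level is at most $\epsilon c$. Otherwise it raises $h$ by at most $1/2$, since then $h\ge1/2$ already. Moreover, $r(u)+h(b-u)\le h(b)$ for $u\le b$. This is clear if $r(u)=0$. If $r(u)>0$, then $b-u<\epsilon c$ and
\[
r(u)+h(b-u)=\tfrac12\bigl(r(u)+r(b)\bigr)\le\tfrac12\bigl(1+r(b)\bigr)=h(b).
\]
Every policy therefore earns at most $1/2$ per nonzero arrival, and $\val(\cC)\le p/(2(1-\epsilon))$. Let $\epsilon\to0$.
\end{IEEEproof}

\subsection{Fading and Lookahead}

Let $\Gamma,\Gamma_1,\Gamma_2,\dots$ be i.i.d.\ channel states, independent of the arrivals. The reward in slot $t$ is now $r(u_t,\Gamma_t)$. We assume that $r$ is measurable, that each $r(\cdot,\gamma)$ is a concave reward function, and that $\E r(c,\Gamma)<\infty$. A policy with lookahead $d\in\{0,1,2,\dots\}$ has the form $u_t=\pi_t(x^{t+d},\gamma^t)$. Throughout this subsection, $g$ is the profile \eqref{eq:profile}.

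Let $\mathcal K$ be the set of continuous, concave, nondecreasing functions on $[0,c]$ that vanish at $0$. For $f\in\mathcal K$, put
\[
(\A f)(b):=\E\max_{0\le u\le b}\{r(u,\Gamma)+f(b-u)\},
\]
and let $\sigma_f(b,\gamma)$ be the largest maximizer when $\Gamma=\gamma$. The operator $\A$ maps $\mathcal K$ into itself and is nonexpansive in the supremum norm. Let $O_0=0$ and $O_{j+1}=\A O_j$. By backward induction, $O_j(b)$ is the best expected reward obtainable from energy $b$ in $j$ slots with no further arrivals. By the contraction principle, there is a unique $F\in\mathcal K$ with $F=(1-\beta)O_d+\beta\A F$. For $i\ge1$, set
\[
\beta_i:=w_{d+i+1}/w_{d+i},\qquad F_i:=(1-\beta_i)O_d+\beta_i\A F.
\]
Then $\beta_i=\beta$ and $F_i=F$, except when $d=0$ and $i=1$, where $\beta_1=(1-\lambda)q\le\beta$.

We first define a rule for on-off arrivals, which extends the Bernoulli policy of \cite{ZYC22}. In the $i$th slot of a cycle, with level $b$ and channel state $\gamma$, the \emph{on-off rule} consumes
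\[
\begin{cases}
\sigma_{O_{j-1}}(b,\gamma),&\text{if the next arrival is $j\le d$ slots ahead},\\
\sigma_{F_i}(b,\gamma),&\text{otherwise}.
\end{cases}
\]
For a general arrival sequence, let $Z_1,Z_2,\dots$ be independent, with $Z_t=c$ with probability $x_t/c$ and $Z_t=0$ otherwise. Let $\hat u_t$ be the consumption of the on-off rule under the arrivals $Z$ and the true channel states. The \emph{averaged policy} is
\[
u_t:=\E_Z\hat u_t.
\]
This is a deterministic function of $(x^{t+d},\gamma^t)$.

\begin{theorem}\label{thm:fading}
The averaged policy is admissible. Among policies with lookahead $d$, it is maximin optimal for every family $\cC$ with $\hat X^g\in\cC\subseteq\cP$. This includes $\cM$ and, when $\lambda=0$, $\cQ$. The two-state chain $\hat X^g$ is least favorable, and the value is
\[
T_d:=\sum_{\ell=1}^d(w_\ell-w_{\ell+1})O_\ell(c)+w_{d+1}(\A F_1)(c).
\]
\end{theorem}

The proof is in Appendix~\ref{app:proofs}. Its main point is that the expected reward of a cycle is concave in the length of the cycle.

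\section{Conclusion}\label{sec:conclusion}

We have shown that the maximin theorem of \cite{YC20} needs neither a regular reward nor independent arrivals. For every concave reward and every drought profile, on-off renewal arrivals are least favorable and a top-up policy is maximin optimal. For Markov-modulated arrivals, the policy needs only the mean and the maximal correlation, and the saddle point persists under fading and lookahead. Memory is necessary in general, and arbitrary rewards lose at most a sharp factor of two.

Some questions remain. For an individual reward violating \eqref{eq:TU}, we have determined the value only within that factor. We have not decided whether a stationary policy suffices for the particular reward \eqref{eq:awgn} when $\lambda>0$. It would also be interesting to know whether a two-state chain remains least favorable when the arrivals are known to stay below a peak smaller than $c$.

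\appendices

\section{Proofs of Results in Sec.~\ref{sec:theory}}\label{app:proofs}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:schedule}]
1) The set $\cA_c$ is compact in the product topology. The objective is continuous on it, since its terms are bounded by $w_kr(c)$. Hence a maximizer exists. We have
\[
\sum_kw_kr(a_k)=\sum_m(w_m-w_{m+1})\sum_{k\le m}r(a_k),
\]
and passing to the decreasing rearrangement of $a$ does not reduce any inner sum.

2) For $a'\in\cA_c$ with $a'\ne a$,
\[
\sum_kw_kr(a'_k)\le\nu c+\sum_k\bigl(w_kr(a'_k)-\nu a'_k\bigr)<\nu c+\sum_k\bigl(w_kr(a_k)-\nu a_k\bigr)=\sum_kw_kr(a_k).
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:near}]
Write $1/p=n+\theta$ with $n\ge1$ an integer and $0\le\theta<1$. Take $a_1=\dots=a_n=pc$ and $a_{n+1}=\theta pc$. Since $r(\theta pc)\ge\theta r(pc)$, we get $T(g)\ge(1-g_n+\theta w_{n+1})r(pc)$. As $q\le\beta$,
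\[
g_n-\theta w_{n+1}\le\beta^n\bigl(1-\theta(1-\beta)\bigr)\le\mathrm{e}^{-(1-\beta)/p}=\mathrm{e}^{-(1-\lambda)}.
\]
For reward \eqref{eq:awgn}, take $a_k=cw_k$. Since $w_k\le p$, we have $1+\gamma cw_k\ge(w_k/p)(1+\gamma pc)$. Therefore
\[
2\bigl(r(pc)-T(g)\bigr)\le\sum_kw_k\ln\frac p{w_k}=q\ln\frac1{1-\lambda}+q\ln\frac1q+\frac{q\beta}{1-\beta}\ln\frac1\beta\le\ln\frac1{1-\lambda}+1,
\]
where the last step uses $x\ln(1/x)\le1-x$ twice.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:memory}]
Put $\theta=\lambda^2$. Choose an integer $m$ with $m-1>\lambda m$, and then $c>m+1$ so large that
\begin{equation}\label{eq:choice}
(m-1)\frac{\theta c}{m+\theta c}>\lambda m.
\end{equation}

\emph{The arrivals.} For $0<\epsilon\le\theta(1-\theta)$, let $X$ be the stationary chain on $\{0,m,c\}$ with transition probabilities
\[
P_{00}=1-\epsilon,\quad P_{0m}=\epsilon,\quad P_{m0}=1-\theta,\quad P_{mc}=\theta,\quad P_{c0}=1.
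\]
Its stationary law $(\mu_0,\mu_m,\mu_c)$ is proportional to $(1,\epsilon,\epsilon\theta)$. Define $p=\E X_1/c$. Then $\mu_c=p\theta c/(m+\theta c)$, and $p\to0$ as $\epsilon\to0$. By the Cauchy--Schwarz inequality, the square of the maximal correlation is at most
\[
\sum_{i,j}\frac{(\mu_iP_{ij}-\mu_i\mu_j)^2}{\mu_i\mu_j}=\sum_{i,j}\frac{\mu_iP_{ij}^2}{\mu_j}-1=\theta-\epsilon\theta(1-\theta)+\epsilon^2\le\lambda^2.
\]
Hence $X\in\cM$.

\emph{The reward.} Let $g$ be the profile \eqref{eq:profile}. Let $r$ have slopes $s:=\beta^{-m}$, $1$, and $0$ on $[0,1]$, $[1,c-m]$, and $[c-m,\infty)$. Choose $\nu\in(w_2,w_2/\beta)$. Then $w_2<\nu<w_1$ and $sw_{m+2}<\nu<sw_{m+1}$. By Proposition~\ref{prop:schedule}, the unique maximizer in \eqref{eq:T} is
\[
\alpha_1=c-m,\qquad\alpha_2=\dots=\alpha_{m+1}=1,\qquad\alpha_k=0\quad(k>m+1).
\]
As $\epsilon\to0$, we have $s\to1$ and
\begin{equation}\label{eq:limit}
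\frac{T(g)}p=s+c-m-1+\frac{sq(1-\beta^m)}p\longrightarrow c-\lambda m.
\end{equation}

\emph{The comparison.} On $\hat X^g$, a stationary policy $\sigma$ earns $\sum_kw_kr(a_k)$, where $a_k=\sigma(c-a_1-\dots-a_{k-1})$. If $\sigma$ is maximin optimal, then $a=\alpha$, and so
\[
\sigma(c)=c-m,\qquad\sigma(1)=\dots=\sigma(m)=1.
\]
Run such a policy on $X$. After each arrival of size $c$, it keeps $m$ units. Before the next such arrival there is a geometric number of runs of zeros, with mean $1/\theta$, each followed by an arrival of size $m$. A given run is shorter than $m$ with probability at most $m\epsilon$. So, with probability at least $1-m\epsilon/\theta$, all these runs have length at least $m$. In that event the battery is empty before every arrival of size $m$, and $m-1$ units are kept after it. The next arrival of size $c$ then causes an overflow of $m-1$.

The long-term consumption is the mean arrival minus the mean overflow, and $r(u)\le su$. Hence
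\[
\frac{\cT(\sigma,X)}p\le s\left[c-(m-1)\Bigl(1-\frac{m\epsilon}\theta\Bigr)\frac{\theta c}{m+\theta c}\right].
\]
The right side does not depend on $\sigma$. By \eqref{eq:choice} and \eqref{eq:limit}, it is smaller than $T(g)/p$ for small $\epsilon$. This contradicts maximin optimality.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:fading}]
Let $\Phi(\ell)$ be the expected reward of the on-off rule in a cycle of length $\ell$. Number the slots from the start of the cycle, and set
\[
Y_0=c,\qquad U_i=\sigma_{F_i}(Y_{i-1},\Gamma_i),\qquad Y_i=Y_{i-1}-U_i.
\]
Then
\begin{equation}\label{eq:Phi}
\Phi(\ell)=O_\ell(c)\quad(0\le\ell\le d),\qquad\Phi(d+j)=\E\Bigl[\sum_{i=1}^jr(U_i,\Gamma_i)+O_d(Y_j)\Bigr]\quad(j\ge0).
\end{equation}
Write $\Delta_k=\Phi(k)-\Phi(k-1)$.

\emph{Upper bound.} Run an arbitrary policy on $\hat X^g$. Condition on the arrivals up to the start of a cycle and on the earlier channel states. The battery is then full, and the cycle length is distributed as $L$. If $L=\ell\le d$, further conditioning on the whole arrival sequence shows that the expected cycle reward is at most $O_\ell(c)$.

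Now suppose that $L>d$. Let $U'_i$ be the consumption in the $i$th slot if no later arrival has been seen, and let $Y'_i=c-U'_1-\dots-U'_i$. These variables depend only on $\Gamma_1,\dots,\Gamma_i$. If $L=d+j$, the first $j$ consumptions are $U'_1,\dots,U'_j$, and the last $d$ slots yield at most $O_d(Y'_j)$ in conditional expectation. Given $L>d$, the expected cycle reward is therefore at most
\[
\sum_{i\ge1}\frac{w_{d+i}}{w_{d+1}}\E\bigl[r(U'_i,\Gamma_i)+(1-\beta_i)O_d(Y'_i)\bigr].
\]
Since $(1-\beta_i)O_d=F_i-\beta_i\A F_{i+1}$, the $i$th expectation is at most
\[
\E(\A F_i)(Y'_{i-1})-\beta_i\E(\A F_{i+1})(Y'_i).
\]
The resulting series telescopes to $(\A F_1)(c)$. The on-off rule attains equality in all these bounds. Counting cycles as in Proposition~\ref{prop:upper}, we find that no policy earns more than
\begin{equation}\label{eq:Td}
T_d=p\E\Phi(L)=\sum_{k\ge1}w_k\Delta_k.
\end{equation}

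\emph{Admissibility.} Let $\hat b_{t^-}$ and $\hat b_t$ be the levels of the on-off rule under $Z$. Suppose that $b_{t^-}\ge\E_Z\hat b_{t^-}$, as holds for $t=1$. Since $\E_ZZ_t=x_t$, Jensen's inequality gives $b_t\ge\E_Z\hat b_t\ge u_t$. Subtracting $u_t$ gives $b_{(t+1)^-}\ge\E_Z\hat b_{(t+1)^-}$, and the induction continues.

\emph{Lower bound.} Let $X\in\cP$. By concavity, $r(u_t,\gamma_t)\ge\E_Zr(\hat u_t,\gamma_t)$, so it suffices to bound the reward of the on-off rule under $Z$. Condition on $Z$, which is independent of the channel states. Among the cycles that begin by slot $n$, each one except the last yields $\Phi(\ell)=\Delta_1+\dots+\Delta_\ell$, where $\ell$ is its length. Suppose that the last has occupied $j$ slots by time $n$. Its first $(j-d)_+$ slots see no later arrival, so by \eqref{eq:Phi} it has yielded at least $\Phi(j)-O_d(c)$.

Given $X$, slot $t$ is the $k$th slot of a cycle with probability $D_{t,k-1}-D_{t,k}$. The expected reward in $n$ slots is thus at least
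\[
\sum_{t=1}^n\sum_{k=1}^t\Delta_k\E(D_{t,k-1}-D_{t,k})-O_d(c)\ge\sum_{t=1}^n\sum_{k=1}^tw_k\Delta_k-O_d(c),
\]
by Lemmas~\ref{lem:abel} and~\ref{lem:concave}. After division by $n$, the right side tends to $T_d$ by \eqref{eq:Td}.
\end{IEEEproof}

\section{Supporting Lemmas}

\begin{lemma}\label{lem:abel}
If $X\in\cP$ and $\delta_1\ge\dots\ge\delta_t\ge0$, then
\[
\sum_{k=1}^t\delta_k\E(D_{t,k-1}-D_{t,k})\ge\sum_{k=1}^tw_k\delta_k.
\]
\end{lemma}

\begin{IEEEproof}
Put $\delta_{t+1}=0$. By summation by parts, the left side equals $\sum_{k=1}^t(\delta_k-\delta_{k+1})(1-\E D_{t,k})$. The right side equals the same expression with $g_k$ in place of $\E D_{t,k}$.
\end{IEEEproof}

\begin{lemma}[cf.\ \cite{AFWZ95} and {\cite[Lemma~3.3]{RR17}}]\label{lem:markov}
If $X\in\cM$, then $\E D_{t,k}\le q\beta^{k-1}$ for $1\le k\le t$.
\end{lemma}

\begin{IEEEproof}
Renumber the $k$ slots as $1,\dots,k$. Let
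\[
W_j=1-\frac{X_j}c,\qquad H_j=\E\Bigl[\prod_{i=j+1}^kW_i\Bigm|S_j\Bigr],\qquad m_j=\E[W_jH_j^2].
\]
For a bounded variable $G$, put $N(G)=((\E G)^2+\lambda\Var G)^{1/2}$. By \eqref{eq:maxcorr} and the Cauchy--Schwarz inequality in the plane, $\E[GG']\le N(G)N(G')$ whenever $G$ is a function of $S_j$ and $G'$ is a function of $S_{j+1}$. Since $0\le W_j\le1$ and $\E W_j=q$, we have $(\E[W_jH_j])^2\le qm_j$, and so
\[
N(W_jH_j)^2=\lambda\E[W_j^2H_j^2]+(1-\lambda)(\E[W_jH_j])^2\le\beta m_j.
\]
The Markov property gives $H_j=\E[W_{j+1}H_{j+1}\mid S_j]$ for $j<k$. Hence
\[
m_j=\E[W_jH_j\cdot W_{j+1}H_{j+1}]\le\beta\sqrt{m_jm_{j+1}},
\]
that is, $m_j\le\beta^2m_{j+1}$. As $m_k=q$, we conclude that $\E\prod_jW_j=\E[W_1H_1]\le\sqrt{qm_1}\le q\beta^{k-1}$.
\end{IEEEproof}

\begin{lemma}\label{lem:concave}
The increments of the function $\Phi$ in \eqref{eq:Phi} satisfy $\Delta_1\ge\Delta_2\ge\dots\ge0$.
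\end{lemma}

\begin{IEEEproof}
For $f,h\in\mathcal K$, write $f\preceq h$ if $h-f$ is nondecreasing. Observe that
\[
(\A f-f)(b)=\E\max_{0\le u\le b}\bigl\{r(u,\Gamma)-[f(b)-f(b-u)]\bigr\}.
\]
By concavity of $f$, this is nondecreasing in $b$, so $f\preceq\A f$. The same formula shows that $f\preceq h$ implies $\A h-h\le\A f-f$. Consequently, $O_{j+1}(c)-O_j(c)$ is nonincreasing in $j$. Next, $(1-\beta)(F-O_d)=\beta(\A F-F)$ gives $O_d\preceq F\preceq\A F$. Since $F_i=O_d+\beta_i(\A F-O_d)$ and $\beta_i\le\beta_{i+1}$, it follows that $O_d\preceq F_i\preceq F_{i+1}$.

Define
\[
J_f(b,\gamma):=r(u,\gamma)+O_d(b-u)-O_d(b),\qquad\text{where }u=\sigma_f(b,\gamma).
\]
We claim that
\begin{equation}\label{eq:J}
J_h(b,\gamma)\le J_f(b',\gamma)\qquad\text{if }O_d\preceq f\preceq h\text{ and }b\le b'.
\end{equation}
Suppress $\gamma$, and let $u=\sigma_h(b)$ and $u'=\sigma_f(b')$. If $u'<u$, then
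\[
r(u)-r(u')\ge h(b-u')-h(b-u)\ge f(b-u')-f(b-u)\ge f(b'-u')-f(b'-u).
\]
This would make $u$ a maximizer for $(f,b')$ larger than $u'$, which is impossible. Hence $u\le u'$, and the optimality of $u'$ gives
\[
r(u')-r(u)\ge f(b'-u)-f(b'-u')\ge O_d(b'-u)-O_d(b'-u').
\]
By concavity, $O_d(b'-u)-O_d(b')\ge O_d(b-u)-O_d(b)$. The last two inequalities imply \eqref{eq:J}.

By \eqref{eq:Phi}, $\Delta_{d+i}=\E J_{F_i}(Y_{i-1},\Gamma)$, where $\Gamma$ is independent of the sequence $(Y_i)$. Since $Y_i\le Y_{i-1}$, \eqref{eq:J} shows that $\Delta_{d+i}$ is nonincreasing in $i\ge1$. It also shows that $\Delta_{d+i}\ge\E J_{F_i}(0,\Gamma)=0$. Finally, $\Delta_k=O_k(c)-O_{k-1}(c)$ for $k\le d$, while $\Delta_{d+1}\le O_{d+1}(c)-O_d(c)$ by the definition of $\A$. The whole sequence is therefore nonincreasing.
\end{IEEEproof}

\end{document}
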